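# The boundary layer of entropic optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-regularization behaviour of entropic optimal transport between densities that are bounded below on bounded domains. We prove two conjectures of González-Sanz and Nutz. The first is an expansion of the potentials that is uniform up to the boundary. The second is the rate $\varepsilon^{(1+1/p)/2}$, with exact constants, for the $L^p$ error of the entropic map. The domains need not be convex and may have corners, where the potentials are described by a nonlinear equation on the tangent cone. We also find a surface term of order $\varepsilon^{3/2}$ in the entropic cost. It shows that the Sinkhorn divergence has a negative bias of exactly this order, unless the derivative of the Brenier map fixes the boundary normal.

## 1. Introduction

For compactly supported probability densities $\mu=\rho_0\,dx$ and $\nu=\rho_1\,dy$ on $\mathbb R^d$, let
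$$
\mathrm{OT}_\varepsilon(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\int\tfrac12|x-y|^2\,d\pi+\varepsilon\,\mathrm{KL}(\pi\,|\,\mu\otimes\nu).
$$
For $\varepsilon>0$ the minimizer has the form
$$
d\pi_\varepsilon=e^{(x\cdot y-\varphi_\varepsilon(x)-\psi_\varepsilon(y))/\varepsilon}\,d\mu\,d\nu .
$$
The *entropic map* is $m_\varepsilon(x)=\int y\,\pi_\varepsilon(dy|x)=\nabla\varphi_\varepsilon(x)$. It approximates the Brenier map $T=\nabla\varphi$. We write $\psi(T(x))=x\cdot T(x)-\varphi(x)$ for the conjugate potential.

### 1.1 Previous results

**The map.** Pooladian and Niles-Weed [PN] bounded the $L^2$ error from above. For Lipschitz $T$, the results of Malamut and Sylvestre [MS] give $\|m_\varepsilon-T\|_{L^2(\mu)}=O(\sqrt\varepsilon)$. Mulcahy and Pal [MP] proved
$$
m_\varepsilon=T+\tfrac\varepsilon2\nabla\log\rho_0+o(\varepsilon)\quad\text{in }L^2(\mu)
$$
for a class of uniformly log-concave marginals without boundary.

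**The potentials.** Mordant [Mo] states the coefficients of order $\varepsilon\log\varepsilon$ and $\varepsilon$ in $L^2$. Yao, Kim and Schiebinger [YKS] obtain $L^2$ expansions for nearby marginals on the torus. Cheng, Koch and Xiao [CKX] prove $\varepsilon$-independent Hessian bounds up to a $C^{1,\alpha}$ boundary.

**The cost.** The expansion with error $o(\varepsilon)$ is due to Pal [Pa], and in greater generality to [CGN]. When the Fisher information along the Wasserstein geodesic is finite, the next term is of order $\varepsilon^2$ [CT, CRLVP]. That hypothesis excludes densities that jump at the boundary.

**The conjectures.** González-Sanz and Nutz [GN, Theorems 1.3 and 1.4] determined the boundary layer for *quadratic* regularization. They assume uniformly convex $C^{3,\alpha}$ domains and positive $C^{1,\alpha}$ densities. In [GN, §1.2] they conjecture the entropic analogues:

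1. After subtracting $\frac{d\varepsilon}4\log(2\pi\varepsilon)$, the potentials have a uniform expansion at order $\varepsilon$ with a boundary layer of width $\sqrt\varepsilon$. The predicted global corrector is $\frac14(\log\det DT-\int\log\det DT\,d\mu)$.
2. The map has a boundary term of order $\sqrt\varepsilon$, its $L^p$ errors have exact asymptotics, and $\|m_\varepsilon-T\|_{L^p(\mu)}\asymp\varepsilon^{(1+1/p)/2}$.

We prove both under weaker hypotheses.

### 1.2 Results

**Standing assumption.**

- $\Omega\subset\mathbb R^d$ is a bounded connected Lipschitz domain, and $X=\overline\Omega$.
- $\mu=\rho_01_X\,dx$, with $\rho_0$ positive and $C^1$ near $X$.
- $\nu=T_\#\mu$ with $T=\nabla\varphi$, where $\varphi$ is $C^3$ and $A=D^2\varphi$ is positive definite near the convex hull of $X$.

Thus $\rho_1(T)\det A=\rho_0$. The assumption holds in the setting of [GN], by the regularity theory of Caffarelli and Urbas [Ca, Ur]; see [GN, §1.1]. It also covers self-transport on any Lipschitz domain and product measures on boxes, with positive $C^1$ densities. For general domains with corners, the smoothness of $\varphi$ is a real restriction.

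Let $r(x)=\operatorname{dist}(x,\partial\Omega)$. Let $n$ be the inward unit normal, $d\mathcal H$ the surface measure on $\partial\Omega$, and
$$
\beta=\sqrt{n\cdot A^{-1}n}.
$$
Let $g$ be the standard Gaussian density. A *profile* of a set $U\subset\mathbb R^d$ of positive measure is a function $H_U:\mathbb R^d\to(0,\infty)$, essentially bounded above and away from zero on $U$, such that
$$
H_U\cdot\big(g*(1_UH_U)\big)=1. \tag{1.1}
$$
We show in Lemma 7 that the half-line $[0,\infty)$ has exactly one profile $H$. Put
$$
M=-H'/H,\qquad \kappa=2\int_0^\infty\log H(t)\,dt .
$$
The same lemma gives, for $t\ge0$,
$$
|H(t)-1|+|M(t)|\le Ce^{-ct},\qquad \int_0^\infty M=\log H(0)=\tfrac12,\qquad \kappa>\tfrac1{\sqrt{2\pi}}. \tag{1.2}
$$

Define $u,v$ on $X$ by
$$
\begin{aligned}
\varphi_\varepsilon&=\varphi+\tfrac{d\varepsilon}4\log(2\pi\varepsilon)+\tfrac\varepsilon2\log\rho_0-\varepsilon u,\\
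\psi_\varepsilon\circ T&=\psi\circ T+\tfrac{d\varepsilon}4\log(2\pi\varepsilon)+\tfrac\varepsilon2\log\rho_1\circ T-\varepsilon v.
\end{aligned} \tag{1.3}
$$
We fix the free additive constant by $\int(u-v)\,d\mu=0$. All limits are as $\varepsilon\to0$.

**Theorem 1 (potentials).**

(a) Uniformly on $X$, we have $u-v\to0$ and $|u|\le Ce^{-cr/\sqrt\varepsilon}+o(1)$.

(b) Along a sequence $\varepsilon\to0$, let $x_\varepsilon\to x_0$ in $X$ and put $A_0=A(x_0)$. Suppose the indicators of $X_\varepsilon=A_0^{1/2}(X-x_\varepsilon)/\sqrt\varepsilon$ converge in $L^1_{\rm loc}$ to $1_U$. Then $U$ has a unique profile. If $w_\varepsilon\in X_\varepsilon$ and $w_\varepsilon\to w$, then at the points $y_\varepsilon=x_\varepsilon+\sqrt\varepsilon A_0^{-1/2}w_\varepsilon$,
$$
u,\,v\to\log H_U(w),\qquad \frac{m_\varepsilon-T}{\sqrt\varepsilon}\to-A_0^{1/2}\nabla\log H_U(w).
$$

(c) Suppose $\partial\Omega$ is $C^1$. Let $\bar x$ be a boundary point nearest to $x$, and put $t_\varepsilon(x)=r(x)/(\sqrt\varepsilon\,\beta(\bar x))$. Uniformly on $X$,
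$$
u,\,v=\log H(t_\varepsilon)+o(1),\qquad m_\varepsilon=T+\sqrt\varepsilon\,M(t_\varepsilon)\frac{n(\bar x)}{\beta(\bar x)}+o(\sqrt\varepsilon).
$$

At a corner $x_0$, part (b) applies with $x_\varepsilon=x_0$, and $U$ is the image of the tangent cone under $A_0^{1/2}$. By (a),
$$
\frac{(\varphi_\varepsilon-\varphi)-(\psi_\varepsilon-\psi)\circ T}{2\varepsilon}\to\tfrac14\log\det A\quad\text{uniformly}.
$$
The normalization in [GN] subtracts the $\mu$-mean of this expression. So (a) and (c) prove the first conjecture. The next theorem proves the second.

**Theorem 2 (map).** For every compact $K\subset\Omega$, we have $(m_\varepsilon-T)/\varepsilon\to\frac12\nabla\log\rho_0$ in $L^2(K)$. For $1<p<\infty$,
$$
\varepsilon^{-(p+1)/2}\|m_\varepsilon-T\|^p_{L^p(\mu)}\to\int_0^\infty|M|^p\,dt\int_{\partial\Omega}\rho_0\,\beta^{1-p}\,d\mathcal H .
$$
For $p=1$,
$$
\varepsilon^{-1}\|m_\varepsilon-T\|_{L^1(\mu)}\to\frac12\int_\Omega|\nabla\rho_0|\,dx+\int_0^\infty|M|\,dt\int_{\partial\Omega}\rho_0\,d\mathcal H .
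$$
For every $1\le p\le\infty$, we have $\|m_\varepsilon-T\|_{L^p(\mu)}\asymp\varepsilon^{(1+1/p)/2}$. Finally, the vector measures $\varepsilon^{-1}(m_\varepsilon-T)\mu$ converge weakly to $\frac12\nabla(\rho_01_\Omega)$, where the gradient is distributional.

Write $\operatorname{Ent}\mu=\int\log\rho_0\,d\mu$, and similarly for $\nu$. The Sinkhorn divergence is
$$
\mathrm{Sink}_\varepsilon(\mu,\nu)=\mathrm{OT}_\varepsilon(\mu,\nu)-\tfrac12\mathrm{OT}_\varepsilon(\mu,\mu)-\tfrac12\mathrm{OT}_\varepsilon(\nu,\nu).
$$

**Theorem 3 (cost).** We have
$$
\mathrm{OT}_\varepsilon=\mathrm{OT}_0-\frac{d\varepsilon}2\log(2\pi\varepsilon)-\frac\varepsilon2(\operatorname{Ent}\mu+\operatorname{Ent}\nu)+\kappa\,\varepsilon^{3/2}\!\int_{\partial\Omega}\rho_0\beta\,d\mathcal H+o(\varepsilon^{3/2})
$$
and
$$
\mathrm{Sink}_\varepsilon=\mathrm{OT}_0-\frac\kappa2\,\varepsilon^{3/2}\int_{\partial\Omega}\rho_0\big(1+|A^{-1}n|-2\beta\big)\,d\mathcal H+o(\varepsilon^{3/2}).
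$$
The last integral is strictly positive unless $An=n$ almost everywhere on $\partial\Omega$.

### 1.3 Method

The starting point is the boundary-layer principle of Brosse and Dalalyan [BD]. Near the boundary of its support, at the scale of the noise, a Gaussian-smoothed measure is described by the Gaussian mass $g*1_U$ of its tangent cone. Its score is described by $\nabla\log(g*1_U)$. We use their rescaling, and their Taylor expansion of the kernel on a slowly growing window.

In entropic transport the measure being smoothed is unknown, and it varies on the scale of the noise. The cone mass is therefore replaced by the self-consistent mass in (1.1). The main work is to prove the uniform estimates that justify the rescaling.

We split the marginal equations into a symmetric and an antisymmetric part, as [GN] do for quadratic regularization. They start from a priori bounds for smooth convex domains. We obtain the bounds directly, by deforming a symmetric kernel into the true one. The symmetric part is controlled by an exponential-weight argument of Combes–Thomas type [CoT]. The antisymmetric part is controlled by nonlocal compactness in the style of [BBM] and by De Giorgi–Stampacchia truncation [St].

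We use the following standard facts.

- For a positive continuous kernel $k$ on $X\times X$, there are continuous $u,v$ such that both marginal densities of $e^{u(x)+v(y)}k(x,y)$ equal $\rho_0$ everywhere. They are unique up to $(u+c,v-c)$; see [Nu].
- On $\Omega$, the Poincaré, Sobolev and Rellich theorems hold, and a gradient bound implies a comparable Lipschitz bound.
- $|X\cap B(x,s)|\ge cs^d$ for $x\in X$ and $s\le1$.

## 2. The kernel

Write $h=\sqrt\varepsilon$ and $\rho=\rho_0$. For $x,y\in X$ put
$$
z=\frac{y-x}h,\qquad \Gamma(x,y)=h^{-d}e^{-c|z|^2},\qquad g_x(z)=\sqrt{\det A(x)}\;g\big(A(x)^{1/2}z\big).
$$
Constants $c,C>0$, including the one in $\Gamma$, depend only on the data and may change from line to line. Unless indicated otherwise, norms and integrals in $x$ or $y$ refer to Lebesgue measure on $X$.

Pull back the second variable of $\pi_\varepsilon$ by $T$. By (1.3), the resulting density on $X\times X$ is $P(x,y)=e^{u(x)+v(y)}k(x,y)$, where
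$$
k(x,y)=\frac{\sqrt{\rho(x)\rho(y)\det A(y)}}{(2\pi h^2)^{d/2}}\,e^{-D(x,y)/h^2},\qquad D(x,y)=\varphi(x)-\varphi(y)-T(y)\cdot(x-y).
$$
Both marginals of $P$ equal $\rho$, and
$$
m_\varepsilon(x)-T(x)=\frac1{\rho(x)}\int\big(T(y)-T(x)\big)P(x,y)\,dy. \tag{2.1}
$$
Define
$$
S(x,y)=\sqrt{k(x,y)k(y,x)},\qquad N(x,y)=\tfrac12\log\frac{k(x,y)}{k(y,x)},\qquad k_\lambda=Se^{\lambda N}.
$$
Then $S$ is symmetric, $N$ is antisymmetric, $k_1=k$, and $k_\lambda(y,x)=k_{-\lambda}(x,y)$.

**Lemma 4.** The following hold for small $h$, uniformly in $x,y\in X$ and $|\lambda|\le1$.

(i) We have
$$
ch^{-d}e^{-C|z|^2}\le k_\lambda\le C\Gamma,\qquad|\nabla_xk_\lambda|\le Ch^{-1}\Gamma,\qquad|N|\le Ch(|z|+|z|^3).
$$

(ii) For bounded $z$, we have $h^dk_\lambda=\rho(x)g_x(z)+o(1)$ and $N/h=N_1(x,z)+o(1)$. Here $N_1$ is a polynomial in $z$ with coefficients continuous in $x$, and
$$
\int_{\mathbb R^d}z\,N_1(x,z)\,g_x(z)\,dz=0. \tag{2.2}
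$$

(iii) Both
$$
\int S(x,y)\,dy-\rho(x)\qquad\text{and}\qquad\frac1{\rho(x)}\int\frac{T(y)-T(x)}h\,k(x,y)\,dy-\frac h2\nabla\log\rho(x)
$$
are bounded in norm by $Ce^{-r(x)/h}+o(h)$.

(iv) For $f\in L^2(X)$, we have $\iint S(x,y)f(x)f(y)\,dx\,dy\ge-Ch\|f\|_2^2$.

*Proof.* Taylor's formula gives
$$
\frac{D(x,y)}{h^2}=\int_0^1t\,z\cdot A(x+thz)z\,dt,\qquad\frac{D(y,x)}{h^2}=\int_0^1(1-t)\,z\cdot A(x+thz)z\,dt.
$$
Both are comparable to $|z|^2$, and both equal $\frac12z\cdot A(x)z+O(h|z|^3)$. The $x$-gradients of $D(x,y)$ and $D(y,x)$ are $O(|x-y|)$. Since $k_\lambda$ is a weighted geometric mean of $k(x,y)$ and $k(y,x)$, this proves (i). It also gives
$$
\log(h^dk_\lambda)=\log\big(\rho(x)g_x(z)\big)+O\big(h|z|+h|z|^3\big). \tag{2.3}
$$

Let $B=D^3\varphi(x)$ and $b=\nabla\log\det A(x)$. Define the odd polynomials
$$
q_+=\tfrac12(\nabla\log\rho+b)\cdot z-\tfrac13B[z,z,z],\qquad q_-=\tfrac12\nabla\log\rho\cdot z-\tfrac16B[z,z,z].
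$$
On the window $|z|\le h^{-1/4}$, uniform continuity of $D^3\varphi$ and $\nabla\rho$ gives
$$
\log(h^dk_{\pm1})=\log\big(\rho(x)g_x(z)\big)+hq_\pm+o(h)(1+|z|^3).
$$
Hence $N_1=\frac12(q_+-q_-)=\frac1{12}\big(3b\cdot z-B[z,z,z]\big)$. Gaussian integration by parts gives, for any vector $\xi$,
$$
\int Az\,(\xi\cdot z)\,g_x=\xi,\qquad\int B[z,z,\cdot]\,g_x=b,\qquad\int Az\,B[z,z,z]\,g_x=3b. \tag{2.4}
$$
This proves (2.2), and hence (ii).

Now exponentiate on the window, where $hq_\pm=O(h^{1/4})$, and use (i) outside it. For all $x,y\in X$ we obtain
$$
h^dk=\rho(x)g_x(z)(1+hq_+)+o(h)e^{-c|z|^2}.
$$
The same formula holds for $S$ with $\frac12(q_++q_-)$ in place of $q_+$. On the window we also have
$$
\frac{T(y)-T(x)}h=Az+\frac h2B[z,z,\cdot]+o(h)|z|^2,
$$
and the left side is $O(|z|)$ everywhere.

Extending the $z$-integrals of the main terms to $\mathbb R^d$ costs at most $Ce^{-r(x)/h}$, since the added points have $|z|\ge r(x)/h$. The first claim in (iii) now follows because $q_\pm$ are odd. For the second, the term of order one vanishes. By (2.4), the coefficient of $h$ is
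$$
\tfrac12b+\tfrac12(\nabla\log\rho+b)-b=\tfrac12\nabla\log\rho .
$$

For (iv), let $f_x$ be the Gaussian density with mean $x$ and covariance $\frac12h^2A(x)^{-1}$. The kernel
$$
\tilde S(x,y)=\sqrt{\rho(x)\rho(y)}\int_{\mathbb R^d}f_xf_y
$$
is positive semidefinite. The integral equals the centred Gaussian density with covariance $\frac12h^2(A(x)^{-1}+A(y)^{-1})$, evaluated at $x-y$. So $\tilde S\le C\Gamma$, and $\tilde S$ also satisfies (2.3). Therefore
$$
|S-\tilde S|\le\max(S,\tilde S)\,|\log(S/\tilde S)|\le Ch\Gamma,
$$
and Schur's test proves (iv). ∎

## 3. Exponential localization

**Lemma 5.** Let $U\subset\mathbb R^d$ be measurable and let $c_0\le V\le C_0$ on $U$. Let $Q$ be an integral operator on $U$ such that
$$
|Q(x,y)|\le C_0h^{-d}e^{-c_0|x-y|^2/h^2},\qquad\langle f,Qf\rangle\ge-\tfrac{c_0}2\|f\|_{L^2(U)}^2 .
$$
There are $\eta,C>0$, depending only on $c_0,C_0,d$, such that every bounded solution of $V\xi+Q\xi=f$ on $U$ satisfies
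$$
|\xi|\le C(|f|+\mathcal Af),\qquad\text{where}\quad\mathcal Af(x)=\Big(h^{-d}\int_Ue^{-2\eta|x-y|/h}f(y)^2\,dy\Big)^{1/2}.
$$

*Proof.* Fix $x\in U$ and let $\gamma(y)=e^{-\eta|y-x|/h}$. By Schur's test, for small $\eta$,
$$
\|\gamma Q\gamma^{-1}-Q\|_{L^2\to L^2}\le C_0\int_{\mathbb R^d}e^{-c_0|z|^2}(e^{\eta|z|}-1)\,dz\le c_0/4 .
$$
We have $\gamma\xi\in L^2(U)$ and $(V+\gamma Q\gamma^{-1})(\gamma\xi)=\gamma f$. Pairing with $\gamma\xi$ gives $\|\gamma\xi\|_2\le(4/c_0)\|\gamma f\|_2$. By Cauchy–Schwarz,
$$
|Q\xi(x)|\le Ch^{-d/2}\|\gamma\xi\|_2\le C\mathcal Af(x).
$$
The claim follows from $\xi=(f-Q\xi)/V$. ∎

In particular, **a set has at most one profile**. Indeed, the difference $\xi=H_1-H_2$ of two profiles satisfies $\xi/(H_1H_2)+g*(1_U\xi)=0$. Convolution with $g$ is positive semidefinite, so Lemma 5 with $h=1$ gives $\xi=0$ almost everywhere on $U$. By (1.1), $\xi=0$ everywhere.

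For $U=X$, the operator $\mathcal A$ is subadditive, and it is bounded on $L^2$ and on $L^\infty$ uniformly in $h$. Since $r$ is 1-Lipschitz,
$$
\mathcal A(e^{-cr/h})\le Ce^{-cr/h}\qquad(0<c<\eta). \tag{3.1}
$$

## 4. Uniform estimates

In this section $(u,v)$ solves the marginal equations for the kernel $k_\lambda$, with $\lambda\in[0,1]$ and $\int(u-v)\,d\mu=0$. Put
$$
\sigma=\frac{u+v}2,\qquad\tau=\frac{u-v}2,\qquad a=e^\sigma,\qquad\delta\zeta(x,y)=\zeta(x)-\zeta(y).
$$
The plan has density $a(x)a(y)Se^{\delta\tau+\lambda N}$. The half-sum and half-difference of its marginal equations are
$$
\int a(x)a(y)S\cosh(\delta\tau+\lambda N)\,dy=\rho(x), \tag{4.1}
$$
$$
\int a(x)a(y)S\sinh(\delta\tau+\lambda N)\,dy=0. \tag{4.2}
$$
The symmetric kernel $W=S\cosh(\lambda N)=\frac12(k_\lambda+k_{-\lambda})$ satisfies the two-sided bounds of Lemma 4(i). Define
$$
\mathcal E(\zeta)=h^{-2}\iint W(\delta\zeta)^2,\qquad\omega(x)=\Big(\int W(\delta\tau)^2\,dy\Big)^{1/2}.
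$$
Then
$$
\|\omega\|_2=h\,\mathcal E(\tau)^{1/2},\qquad\|\omega\|_\infty\le C\|\tau\|_\infty. \tag{4.3}
$$

**Proposition 6.** Let $h\to0$ along a sequence, with arbitrary $\lambda=\lambda_h\in[0,1]$. Suppose $\|\tau\|_\infty\le1$. Then $c\le a\le C$ and
$$
|a-1|\le Ce^{-cr/h}+C(\omega+\mathcal A\omega)+o(h). \tag{4.4}
$$
Moreover, $\mathcal E(\tau)\to0$ and $\|\tau\|_\infty\to0$.

*Proof.* Since $|\delta\tau|\le2$, we have
$$
e^{-2}W\le S\cosh(s\,\delta\tau+\lambda N)\le e^2W\qquad(0\le s\le1). \tag{4.5}
$$

**Step 1: bounds on $a$.** Integrate (4.1) over $E=X\cap B(x_0,h)$, where $x_0\in X$. This gives $Ch^d\ge ch^{-d}(\int_Ea)^2$, so $\int_Ea\le Ch^d$.

Summing over a grid of cubes of diameter $h$ yields $\int W(x,y)a(y)\,dy\le C$. So $a\ge c$ by (4.1). It follows that $\int Wa\,dy\ge c$, and (4.1) gives $a\le C$.

Hence $u$ and $v$ are bounded. Differentiate $\rho e^{-u}=\int k_\lambda e^v\,dy$ and the analogous equation for $v$. Lemma 4(i) then gives
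$$
\operatorname{Lip}(\tau)\le C/h. \tag{4.6}
$$

**Step 2: an energy inequality.** Let $\zeta=\Phi(\tau)$, with $\Phi$ nondecreasing and 1-Lipschitz. Then $\delta\tau\,\delta\zeta\ge(\delta\zeta)^2$. Multiply (4.2) by $\zeta(x)$, integrate, and use antisymmetry:
$$
\iint a(x)a(y)S\sinh(\delta\tau+\lambda N)\,\delta\zeta=0.
$$
By the mean value theorem and (4.5),
$$
S\,[\sinh(\delta\tau+\lambda N)-\sinh(\lambda N)]\,\delta\zeta\ge e^{-2}W(\delta\zeta)^2 .
$$
Therefore
$$
\mathcal E(\zeta)\le Ch^{-2}\Big|\iint a(x)a(y)W\tanh(\lambda N)\,\delta\zeta\Big|. \tag{4.7}
$$
By Lemma 4(i), $\int WN^2\,dy\le Ch^2$. Also $\delta\zeta=0$ unless $x$ or $y$ lies in $\{\zeta\ne0\}$. Cauchy–Schwarz in (4.7) thus gives
$$
\mathcal E(\zeta)\le C\,|\{\zeta\ne0\}|. \tag{4.8}
$$
In particular, $\mathcal E(\tau)\le C$.

**Step 3: proof of (4.4).** Write $S$ also for the integral operator with kernel $S$. With $\xi=a-1$, equation (4.1) becomes
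$$
\frac\rho a\,\xi+S\xi=f,\qquad f=\rho-S1-\int S\,[\cosh(\delta\tau+\lambda N)-1]\,a(y)\,dy .
$$
Since $0\le\cosh t-1\le\frac12t^2\cosh t$, the last integral is at most $C(\omega^2+h^2)\le C(\omega+h^2)$. By Lemma 4(iii),
$$
|f|\le Ce^{-r/h}+C\omega+o(h).
$$
Lemma 5 applies, by Step 1 and Lemma 4(iv). Together with (3.1) it gives (4.4). Since $\|\omega\|_2\le Ch$, we conclude that $\|a-1\|_2\to0$.

**Step 4: $\mathcal E(\tau)\to0$.** Fix a smooth $\chi\ge0$ supported in the unit ball and equal to 1 on $B(0,\frac12)$. Set
$$
\tilde\zeta(x)=\int\chi_h(x,y)\zeta(y)\,dy,\qquad\chi_h(x,y)=\frac{\chi((x-y)/h)}{\int\chi((x-y')/h)\,dy'} .
$$
We have $\chi_h+h|\nabla_x\chi_h|\le CW$, $\int\chi_h\,dy=1$ and $\int\nabla_x\chi_h\,dy=0$. By Cauchy–Schwarz,
$$
\|\zeta-\tilde\zeta\|_2+h\|\nabla\tilde\zeta\|_2\le Ch\,\mathcal E(\zeta)^{1/2}. \tag{4.9}
$$
Since $\int\tau\,d\mu=0$, the Poincaré inequality gives
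$$
\|\tau\|_2\le C\,\mathcal E(\tau)^{1/2}. \tag{4.10}
$$
So $\tilde\tau$ is bounded in $H^1(\Omega)$. From any subsequence we can extract a further one along which $\lambda\to\lambda_0$ and $\tau\to\tau_0$ in $L^2$, with $\tau_0\in H^1(\Omega)$.

For $y=x+hz\in X$ put
$$
G_h(x,z)=\frac{\delta\tau(x,y)}h,\qquad F_h(x,z)=a(x)a(y)\,h^dW\,\frac{\tanh(\lambda N)}h ,
$$
and set both equal to zero when $x+hz\notin X$. Then (4.7) reads
$$
\mathcal E(\tau)\le C\Big|\iint F_hG_h\,dx\,dz\Big| .
$$

Fix $R$. On $\Omega\times B(0,R)$, the functions $G_h$ are bounded in $L^2$, because $\mathcal E(\tau)\le C$. Moving the difference quotient onto a test function shows that $G_h\rightharpoonup-z\cdot\nabla\tau_0$.

On the same set, the functions $F_h$ are uniformly bounded. By Step 3 and Lemma 4(ii), they converge in measure, hence in $L^2$, to $\lambda_0\rho\,g_xN_1$.

By Cauchy–Schwarz and Lemma 4(i), the region $|z|>R$ contributes at most $Ce^{-cR^2}$. Thus
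$$
\limsup\mathcal E(\tau)\le C\Big|\int\rho\,\nabla\tau_0\cdot\Big(\int_{|z|<R}zN_1g_x\,dz\Big)dx\Big|+Ce^{-cR^2}.
$$
By (2.2), the right side tends to zero as $R\to\infty$. Hence $\mathcal E(\tau)\to0$, and $\|\tau\|_2\to0$ by (4.10).

**Step 5: $\|\tau\|_\infty\to0$.** Choose $\ell>2$ with $H^1(\Omega)\subset L^\ell$ and $\theta:=1-2/\ell\le2/d$. Let $\zeta$ be as in Step 2, and let $E=\{\zeta\ne0\}$. The Hölder and Sobolev inequalities and (4.9) give
$$
\|\zeta\|_2\le\|\zeta-\tilde\zeta\|_2+|E|^{\theta/2}\|\tilde\zeta\|_\ell\le C(h+|E|^{\theta/2})\,\mathcal E(\zeta)^{1/2}+C|E|^{\theta/2}\|\zeta\|_2 .
$$
If $|E|$ is below a fixed constant, we can absorb the last term. Then (4.8) gives
$$
\|\zeta\|_2^2\le C(h^2+|E|^\theta)\,|E|. \tag{4.11}
$$

Fix $t\in(0,1)$ and suppose that $\max\tau\ge3t$ along a subsequence. Put $l_j=2t-2^{-j}t$ and $E_j=\{\tau>l_j\}$. By (4.6),
$$
|E_j|\ge c\,(th)^d\quad\text{for all }j\ge0. \tag{4.12}
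$$
In particular $h^2\le C_t|E_j|^\theta$. Also $|E_0|\le t^{-2}\|\tau\|_2^2\to0$.

Apply (4.11) to $\zeta=(\tau-l_j)_+$, which exceeds $2^{-j-1}t$ on $E_{j+1}$. This gives
$$
|E_{j+1}|\le C_t4^j|E_j|^{1+\theta}.
$$
For small $h$ we have $C_t|E_0|^\theta\le4^{-1/\theta}$. Induction then gives $|E_j|\le4^{-j/\theta}|E_0|$, which contradicts (4.12) as $j\to\infty$.

The same argument with $\zeta=-(-\tau-l_j)_+$ controls $\min\tau$. ∎

### Removing the hypothesis $\|\tau\|_\infty\le1$

For fixed $h$, the map $\lambda\mapsto(u,v)$ is continuous in the uniform norm. To see this, note that the marginal equations bound $\nabla u$ and $\nabla v$ by
$$
\sup|\nabla\log\rho|+\sup_{|\lambda|\le1,\;x,y}|\nabla_x\log k_\lambda| .
$$
The total mass and the normalization then bound $u$ and $v$ uniformly in $\lambda$. Continuity follows from the Arzelà–Ascoli theorem and uniqueness.

At $\lambda=0$ the kernel is symmetric, so uniqueness gives $\tau=0$. By Proposition 6, there is $h_0>0$ such that $\|\tau\|_\infty=1$ is impossible for $h<h_0$ and $\lambda\in[0,1]$. By continuity, $\|\tau\|_\infty<1$ for all these parameters.

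**All conclusions of Proposition 6 therefore hold for the true problem $\lambda=1$.** We take $\lambda=1$ from now on.

## 5. Proof of Theorem 1

Say that a family $F=F_h$ of measurable functions on $X$ belongs to $\mathcal L$ if, for small $h$,
$$
|F|\le Ce^{-cr/h}+R_h,\qquad\text{with }\|R_h\|_\infty\to0\text{ and }\|R_h\|_2=o(h).
$$
This class is stable under sums, multiplication by uniformly bounded functions, and $\mathcal A$.

By (4.3) and Proposition 6, $\omega\in\mathcal L$. Since $|\sigma|\le C|a-1|$, (4.4) gives $\sigma\in\mathcal L$. As $\|\tau\|_\infty\to0$, this proves **part (a)**.

Next, $P=k\,e^{\sigma(x)+\sigma(y)+\delta\tau}$, and the exponent is bounded. Using $k\le2W$ and Cauchy–Schwarz,
$$
\int|z|\,|P-k|\,dy\le C\big(|\sigma|+\mathcal A\sigma+\omega\big).
$$
Combining this with (2.1) and Lemma 4(iii), we obtain
$$
\sigma\in\mathcal L,\qquad Z:=\frac{m_\varepsilon-T}h-\frac h2\nabla\log\rho\in\mathcal L. \tag{5.1}
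$$

**Part (b).** Use the coordinates $y=x_\varepsilon+hA_0^{-1/2}w'$. Let $\alpha_\varepsilon(w')=a(y)$ on $X_\varepsilon$ and $\alpha_\varepsilon=0$ elsewhere.

From any subsequence, extract one along which $1_{X_\varepsilon}\to1_U$ almost everywhere and $\alpha_\varepsilon\to\alpha$ weak-$*$ in $L^\infty$. Then $c1_U\le\alpha\le C1_U$. The lower volume bound for $X$ gives $|U|>0$.

In these coordinates, consider the measure
$$
\rho(y_\varepsilon)^{-1}k(y_\varepsilon,y)\,e^{\delta\tau(y_\varepsilon,y)}\,dy .
$$
By Lemma 4(i), (ii) and $\|\tau\|_\infty\to0$, its density differs from $g(w-w')$ by a term that tends to zero in $L^1(X_\varepsilon,(1+|w'|)\,dw')$. The first marginal equation therefore gives
$$
\frac1{a(y_\varepsilon)}\to(g*\alpha)(w). \tag{5.2}
$$

Almost every $w\in U$ lies in $X_\varepsilon$ eventually. Apply (5.2) to the constant sequences $w_\varepsilon=w$. Bounded convergence gives $\alpha=1_U/(g*\alpha)$ almost everywhere. Thus $H_U=1/(g*\alpha)$ is a profile. It is unique by Section 3, so the limit does not depend on the subsequence. This proves the claim for $u$ and $v$.

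Finally, $(T(y)-T(y_\varepsilon))/h$ converges locally uniformly to $A_0^{1/2}(w'-w)$ and is bounded by $C(1+|w'|)$. By (2.1),
$$
\frac{(m_\varepsilon-T)(y_\varepsilon)}h\to H_U(w)\int A_0^{1/2}(w'-w)\,g(w-w')\,\alpha(w')\,dw'=A_0^{1/2}\nabla\log(g*\alpha)(w).
$$
This equals $-A_0^{1/2}\nabla\log H_U(w)$, which proves (b).

**Lemma 7.** The half-line has a unique profile $H$, and (1.2) holds.

*Proof.* For existence, apply part (b) with $\Omega=(0,1)$, $\rho=1$, $\varphi=x^2/2$ and $x_\varepsilon=0$.

On $[0,\infty)$, the function $\xi=H-1$ satisfies
$$
\frac{\xi(t)}{H(t)}+\int_0^\infty g(t-s)\xi(s)\,ds=\int_t^\infty g .
$$
Lemma 5 gives $|\xi(t)|\le Ce^{-ct}$.

Let $P_0(t,s)=H(t)g(t-s)H(s)$, so that $\int_0^\infty P_0(t,s)\,ds=1$. Differentiating (1.1) gives
$$
M(t)=\int_0^\infty(s-t)P_0(t,s)\,ds .
$$
Since $\int_0^\infty(s-t)g(t-s)\,ds=g(t)$, the function $M$ also decays exponentially.

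The integral of $(s-t)P_0$ over $[0,R]^2$ vanishes by antisymmetry. Hence, as $R\to\infty$,
$$
\int_0^RM=\int_0^R\!\!\int_R^\infty(s-t)P_0(t,s)\,ds\,dt\to\int_0^\infty z^2g(z)\,dz=\tfrac12 .
$$
The left side also tends to $\log H(0)$.

Finally, use the inequality $x\log(x/y)\ge x-y$, which is strict for $x\ne y$. With integrals over $[0,\infty)^2$,
$$
\kappa=\iint P_0\log\frac{P_0}{g(t-s)}>\iint\big(P_0-g(t-s)\big)=\int_0^\infty\!\!\int_t^\infty g(s)\,ds\,dt=\frac1{\sqrt{2\pi}} .\qquad∎
$$

By uniqueness, the profile of a half-space $\{w\cdot e>0\}$ with $|e|=1$ is $H(w\cdot e)$. The matrix $A_0^{1/2}$ maps the half-space with normal $n$ to the one with unit normal $e=A_0^{-1/2}n/\beta$.

Let $x_0$ be a point where $\partial\Omega$ is differentiable. For $w\cdot n>0$, part (b) now gives
$$
\sigma(x_0+hw)\to\log H\Big(\frac{w\cdot n}\beta\Big),\qquad Z(x_0+hw)\to M\Big(\frac{w\cdot n}\beta\Big)\frac n\beta. \tag{5.3}
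$$

**Part (c).** It suffices to check the expansions along sequences $y_\varepsilon\in X$ for which $\bar y_\varepsilon$ converges and $r(y_\varepsilon)/h$ converges in $[0,\infty]$.

If the latter limit is infinite, then $u$, $v$, $(m_\varepsilon-T)/h$, $\log H(t_\varepsilon)$ and $M(t_\varepsilon)$ all tend to zero. This follows from (a), (5.1) and (1.2).

Otherwise, write $y_\varepsilon=\bar y_\varepsilon+r(y_\varepsilon)n(\bar y_\varepsilon)$. Since $\partial\Omega$ is $C^1$, the sets $(X-\bar y_\varepsilon)/h$ converge to the tangent half-space at $\lim\bar y_\varepsilon$. Part (b) with $x_\varepsilon=\bar y_\varepsilon$ gives the claim. ∎

## 6. Proofs of Theorems 2 and 3

**Lemma 8.** Let $F_h\in\mathcal L$. Suppose that $F_h(x_0+hw)\to F(x_0,w\cdot n)$ for almost every $x_0\in\partial\Omega$ and every $w$ with $w\cdot n(x_0)>0$. Then
$$
\frac1h\int F_h\,d\mu\to\int_{\partial\Omega}\rho(x_0)\int_0^\infty F(x_0,t)\,dt\,d\mathcal H(x_0).
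$$

*Proof.* Truncate $F_h$ at the levels $\pm Ce^{-cr/h}$ from the definition of $\mathcal L$. This changes the integral by $o(h)$ and leaves the pointwise limits unchanged. So we may assume $|F_h|\le Ce^{-cr/h}$.

Use a partition of unity. A piece supported inside $\Omega$ contributes an exponentially small amount.

In a boundary chart, $\Omega$ lies above a Lipschitz graph $x'\mapsto x_0(x')$ in the direction $e_d$. Write $x=x_0(x')+hse_d$ with $s>0$. Then $dx=h\,ds\,dx'$ and $r(x)\ge chs$, so dominated convergence applies in $(x',s)$. Substituting $t=s\,e_d\cdot n$ and using $d\mathcal H=dx'/(e_d\cdot n)$ gives the formula. ∎

By Rademacher's theorem, (5.3) holds at almost every boundary point.

**Proof of Theorem 2.** By definition,
$$
m_\varepsilon-T=h\big(Z+\tfrac h2\nabla\log\rho\big).
$$
For compact $K\subset\Omega$, (5.1) gives $\|Z\|_{L^2(K)}=o(h)$. This is the interior statement.

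Since $Z$ is bounded, $|Z|^p\in\mathcal L$ for $1\le p<\infty$. Lemma 8 and (5.3) give
$$
\frac1h\int|Z|^p\,d\mu\to\int_0^\infty|M|^p\,dt\int_{\partial\Omega}\rho\,\beta^{1-p}\,d\mathcal H. \tag{6.1}
$$
For $p>1$, the term $\frac h2\nabla\log\rho$ has $L^p$ norm $O(h)=o(h^{1/p})$. So (6.1) gives the stated limit.

For $p=1$, use the inequality
$$
0\le|Z|+|Z'|-|Z+Z'|\le2\min(|Z|,|Z'|)
$$
with $Z'=\frac h2\nabla\log\rho$. By (5.1) and dominated convergence,
$$
\frac1h\int\min(|Z|,Ch)\,dx\le\int\min\big(Ch^{-1}e^{-cr/h},C\big)\,dx+o(1)\to0 .
$$
So the $L^1$ norms of $Z$ and $Z'$ add, up to $o(h)$. This gives the limit for $p=1$.

These limits are finite and positive by (1.2), which proves the rates for $p<\infty$. For $p=\infty$, the upper bound follows from (5.1). The lower bound follows from (5.3), since $M\not\equiv0$ and $m_\varepsilon-T$ is continuous.

Finally, let $\zeta$ be continuous on $X$. Apply Lemma 8 to the components of $\zeta Z$ and use $\int_0^\infty M=\frac12$. This gives
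$$
\frac1\varepsilon\int\zeta\,(m_\varepsilon-T)\,d\mu\to\frac12\int_\Omega\zeta\,\nabla\rho\,dx+\frac12\int_{\partial\Omega}\zeta\rho\,n\,d\mathcal H .
$$
The right side is the pairing of $\zeta$ with $\frac12\nabla(\rho1_\Omega)$. ∎

**Proof of Theorem 3.** The form of $\pi_\varepsilon$ gives
$$
\mathrm{OT}_\varepsilon=\int\big(\tfrac12|x|^2-\varphi_\varepsilon\big)d\mu+\int\big(\tfrac12|y|^2-\psi_\varepsilon\big)d\nu .
$$
The same identity holds for $\mathrm{OT}_0$ with $\varphi$ and $\psi$. By (1.3),
$$
\mathrm{OT}_\varepsilon=\mathrm{OT}_0-\frac{d\varepsilon}2\log(2\pi\varepsilon)-\frac\varepsilon2(\operatorname{Ent}\mu+\operatorname{Ent}\nu)+2\varepsilon\int\sigma\,d\mu .
$$
By (5.1), (5.3) and Lemma 8,
$$
\frac2h\int\sigma\,d\mu\to\kappa\int_{\partial\Omega}\rho\beta\,d\mathcal H .
$$
This proves the first expansion.

The map $T$ is a $C^2$ diffeomorphism near $X$. Hence $\rho_1$ is positive and $C^1$. Also $T(\Omega)$ is a Lipschitz domain, because $C^1$ diffeomorphisms preserve bounded Lipschitz domains [HMT]. The first expansion therefore applies to $(\mu,\mu)$ and to $(\nu,\nu)$, with the identity map and $\beta=1$.

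In $\mathrm{Sink}_\varepsilon$ the logarithmic and entropy terms cancel. The surface Jacobian of $T$ is $\det A\,|A^{-1}n|$, so
$$
\int_{\partial T(\Omega)}\rho_1\,d\mathcal H=\int_{\partial\Omega}\rho_0\,|A^{-1}n|\,d\mathcal H .
$$
This proves the second expansion.

Lastly,
$$
1+|A^{-1}n|-2\beta=(1-\beta)^2+\big(|A^{-1}n|-n\cdot A^{-1}n\big).
$$
Both terms on the right are nonnegative. They vanish together exactly when $A^{-1}n=n$. ∎
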